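# A short proof of the Arguin–Newman–Stein variance bound, with the boundary energy included

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arguin, Newman and Stein bound the variance of the energy difference of two Edwards–Anderson ground states from below, in terms of incongruence and disorder chaos. We prove this bound, with the same constants, from Bessel's inequality and the triangle inequality. No Gaussian interpolation formula is needed.

The printed statement needs one amendment: the energy of a ground state must include its boundary term. This is the quantity that the original argument actually bounds. Without that term, the inequality can fail under all the hypotheses the original argument uses. For the energy without the boundary term, we prove a separate bound in terms of critical droplets.

## 1. The theorem

### Setting

Let $\Lambda\subset\mathbb Z^d$ be a box with edge set $\Lambda^*$, let $n=|\Lambda^*|$, and let $\partial\Lambda$ be the set of edges leaving $\Lambda$. The couplings $J_e$ are independent standard Gaussians. Write $J=(J_e)_{e\in\Lambda^*}$ and
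$$J(s)=e^{-s}J+\sqrt{1-e^{-2s}}\,J',$$
where $J'$ is a copy of $J$ independent of everything else.

A spin configuration induces an edge configuration $\eta\in\{\pm1\}^{\Lambda^*}$, where $\eta_e$ is the product of the two spins of $e$. Let $\Sigma$ be the set of these edge configurations. For $x\in\mathbb R^{\Lambda^*}$, put
$$H_x(\eta)=-x\cdot\eta,\qquad Q(\eta,\eta')=\eta\cdot\eta'/n .$$

A *boundary energy* is a random function $\Sigma\to\mathbb R\cup\{+\infty\}$ that is not identically $+\infty$. Given two boundary energies $B^1,B^2$, define the ground state energies
$$G^i(x)=\min_{\eta\in\Sigma}\{H_x(\eta)+B^i(\eta)\},\qquad i=1,2,$$
and let $\sigma^i(x)$ be the minimizer. Ties occur only on finitely many hyperplanes and are broken by a fixed rule. Our only hypothesis is
$$B=(B^1,B^2)\text{ is independent of }J. \tag{I}$$

**Metastates satisfy (I).** Take a large box around $\Lambda$ with a coupling-independent boundary condition. Among spin configurations inducing $\eta$, minimize the energy carried by the edges outside $\Lambda^*$. Subtract the minimum over $\eta$ and call the result $B^i(\eta)$. This function does not involve $J$. Changing spins in $\Lambda$ affects the outside energy only through $\partial\Lambda$, so
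$$0\le B^i\le 2\sum_{e\in\partial\Lambda}|J_e|. \tag{1}$$

The joint laws of $B^i$ and the couplings are therefore tight as the large box grows. In any subsequential limit, $B^i$ and the outside couplings are jointly independent of $J$. Sampling $B^1,B^2$ from two such limits, independently given the couplings, gives (I).

This is the setting of [1]. Their $E(\eta,\eta')$ is $B^i(\eta)-B^i(\eta')$, their metastate is the conditional law of $\sigma^i(J)$ given the couplings, and their $\sigma^i(s)$ is $\sigma^i(J(s))$.

### Statement

Let $F=G^1-G^2$ and $V=\mathbb E\operatorname{Var}(F(J)\mid B)$. Then $V\le\operatorname{Var}F(J)$, and $V$ does not depend on the additive normalization of the $B^i$. The right-hand side of [1, Theorem 1.2] is
$$R(t)=2n\int_0^t\Big\{\mathbb E\big[1-Q(\sigma^1(J),\sigma^2(J))\big]-\sum_{i=1,2}\Big(2\,\mathbb E\big[1-Q(\sigma^i(J),\sigma^i(J(s)))\big]\Big)^{1/2}\Big\}e^{-s}\,ds .$$

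**Theorem 1.** *Assume* (I). *For every $d$, every $\Lambda$ and every $t>0$,*
$$\operatorname{Var}\big(G^1(J)-G^2(J)\big)\ \ge\ V\ \ge\ R(t).$$

### Relation to the printed statement

Theorem 1 covers all the metastates of [1], with the same right-hand side. On the left, however, [1] prints the variance of
$$X(J)=H_J(\sigma^1(J))-H_J(\sigma^2(J)),$$
which omits the boundary terms.

The proof in [1, Lemma 3.2] applies a variance formula for smooth functions to $X$, using that $\nabla X=-(\sigma^1-\sigma^2)$ almost everywhere. But $X$ is in general discontinuous. When $\sigma^i$ switches from $\eta$ to $\eta'$, the energy $H_x(\sigma^i(x))$ jumps by $B^i(\eta)-B^i(\eta')$. For example, with one edge and $B^i(\eta)=c\eta$,
$$H_x(\sigma^i(x))=-x\operatorname{sgn}(x-c),\qquad G^i(x)=-|x-c| .$$
Up to a constant, the only Lipschitz function with gradient $-(\sigma^1-\sigma^2)$ is $F$. So the conditional variance computed in [1] is $V$, and Theorem 1 is exactly the conclusion that argument supports.

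If the $B^i$ take only the values $0$ and $+\infty$, as when the boundary spins of $\Lambda$ are fixed, then $X=F$ and Theorem 1 is the printed inequality verbatim. In general, the printed inequality does not follow from the hypotheses used in [1] (Proposition 2). **I neither prove nor disprove $\operatorname{Var}X(J)\ge R(t)$ for actual infinite-volume metastates.** Proposition 3 gives what I can prove for $X$ there.

### Earlier work and what is new

The only earlier proof I know is that of Arguin, Newman and Stein [1]. It differentiates along an Ornstein–Uhlenbeck interpolation to obtain
$$\operatorname{Var}h(J)=\int_0^\infty \mathbb E[\nabla h(J)\cdot\nabla h(J(s))]\,e^{-s}\,ds$$
for $C^2$ functions. It then shows that the integrand is nonnegative, truncates the integral, and estimates the cross overlaps. Applying this to $F$ also requires an approximation argument. Later work uses consequences of the bound [2], or studies energy fluctuations by a different route through critical droplets [3].

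The proof below needs no interpolation identity, second derivatives, smoothing or cross overlaps.

- Step 1 is classical. It is Cacoullos' inequality [4] applied conditionally, also known as the reverse Poincaré inequality. Chatterjee [5] obtained the analogous bound for a Gaussian maximum from the interpolation identity. We prove it directly.
- The new observation is that this bound at a *single* time already implies the integrated bound, because the chaos term is subadditive.

To my knowledge, Propositions 2 and 3 are also new. They are not used to prove Theorem 1.

## 2. Proof of Theorem 1

Put $u=\sigma^1-\sigma^2$. For fixed $B$, each $G^i$ is a minimum of finitely many affine functions. Hence $F$ is Lipschitz and $\nabla F=-u$ almost everywhere.

For a random vector $w$, let $\|w\|^2=\mathbb E|w|^2/n$. For edge configurations, $\|\eta-\eta'\|^2=2\,\mathbb E[1-Q(\eta,\eta')]$. Use the time variable $\tau=1-e^{-t}$ and set
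$$A=\|u(J)\|^2\le4,\qquad r(\tau)=\sum_{i=1,2}\|\sigma^i(J)-\sigma^i(J(t))\| .$$
We must show that
$$R(t)=n\int_0^\tau\big(A-2r(y)\big)\,dy\ \le\ V. \tag{2}$$

Below, a "vector of variance $y$" has independent $N(0,y)$ coordinates. Let $Y,Z,Z'$ have variances $1-\tau,\tau,\tau$, and be independent of each other and of $B$. Put $U=Y+Z$ and $U'=Y+Z'$. By (I), the triple $(B,U,U')$ has the law of $(B,J,J(t))$.

**Step 1: Bessel's inequality.** Write $\mathbb E_0$ and $\operatorname{Var}_0$ for conditioning on $(B,Y)$. The variables $Z_e/\sqrt\tau$ are centered and orthonormal. Bessel's inequality and one-dimensional Gaussian integration by parts give
$$\operatorname{Var}_0F(U)\ \ge\ \frac1\tau\sum_e\big(\mathbb E_0[Z_eF(U)]\big)^2=\tau\,\big|\mathbb E_0u(U)\big|^2=\tau\,\mathbb E_0[u(U)\cdot u(U')].$$
The last equality holds because $U$ and $U'$ are conditionally independent with the same law. By the law of total variance, the left side has mean at most $V$. Therefore
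$$V\ \ge\ n\tau\Big(A-\tfrac12\|u(U)-u(U')\|^2\Big)\ \ge\ n\tau\Big(A-\tfrac12r(\tau)^2\Big). \tag{3}$$

**Step 2: the triangle inequality.** For $0\le y\le\tau$, split $Z=Z_1+Z_2$ and $Z'=Z_1'+Z_2'$ into independent parts of variances $y$ and $\tau-y$. The standard Gaussian vector $Y+Z_1'+Z_2$ has correlation $1-y$ with $U$ and correlation $1-(\tau-y)$ with $U'$. Hence
$$r(\tau)\le r(y)+r(\tau-y).$$
Integrating over $y$ gives $\tau r(\tau)\le2\int_0^\tau r(y)\,dy$, so
$$n\int_0^\tau\big(A-2r(y)\big)\,dy\ \le\ n\tau\big(A-r(\tau)\big). \tag{4}$$

**Conclusion.** If $r(\tau)\le2$, then $\frac12r(\tau)^2\le r(\tau)$, and (3) and (4) give (2).

In general, let $\tau_0=\sup\{y\le\tau:r(y)\le2\}$; this set contains $0$. The integral in (2) is continuous in its upper limit, so (2) holds at $\tau_0$. On $(\tau_0,\tau]$ the integrand is negative, because $A\le4$. So (2) holds at $\tau$. ∎

## 3. The boundary term cannot simply be dropped

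The argument of [1] uses metastates only through the three properties in its Lemma 2.1: boundedness, additivity of energy differences, and independence from $J$. The following example has all three. It is not claimed to come from a metastate.

**Proposition 2.** *For some $d$ and $\Lambda=\{0,1\}^d$, there are boundary energies that depend only on $(J_e)_{e\in\partial\Lambda}$, satisfy* (1), *and have $\operatorname{Var}X(J)<2n<R(1)$.*

*Proof.* Let $W$ be the set of vertices with even coordinate sum. Each edge has exactly one endpoint in $W$, and $n=d2^{d-1}$. For $S\subset W$, let $\eta^S$ be induced by the spins equal to $-1$ on $S$ and $+1$ elsewhere. Let $g(S)$ be $n^{-1/2}$ times the sum of $J_e$ over the edges of $\Lambda^*$ touching $S$. Then
$$H_J(\eta^S)-H_J(\eta^\emptyset)=2\sqrt n\,g(S),\qquad \operatorname{Cov}(g(S),g(S'))=|S\cap S'|/|W| .$$

*Two families of configurations.* For a block $I\subset\{1,\dots,d-1\}$, let
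$$S_I=\{v\in W: v_j=1\text{ for some }j\in I\}.$$
The first $d-1$ coordinates of a uniform point of $W$ are independent fair bits. So $S_I$ has density $\theta=1-2^{-|I|}$, and disjoint blocks give independent events. Comparing covariances, for disjoint blocks we have
$$g(S_I)=\theta\xi+\sqrt{\theta(1-\theta)}\,z_I ,$$
where $\xi=g(W)$ and the $z_I$ are independent standard Gaussians.

Let $m\to\infty$. For $k=0,1$, put
$$\theta_k=1-2^{k-11},\qquad N_k=\Big\lceil\exp\frac{(m+k)^2}{2\theta_k(1-\theta_k)}\Big\rceil .$$
Take $d=11N_0+10N_1+1$. Let family $k$ consist of $N_k$ blocks of size $11-k$, with all blocks disjoint. Let $M_k$ be the minimum of $g(S_I)$ over family $k$. We use the classical fact that the minimum of $N$ independent standard Gaussians is $-\sqrt{2\log N}+o(1)$ in $L^2$. It gives
$$M_k+k=\theta_k\xi-m+o(1)\quad\text{in }L^2. \tag{5}$$

*The boundary energies.* Set $B^1(\eta^{S_I})=2k\sqrt n$ for $I$ in family $k$, and set $B^2(\eta^\emptyset)=0$. Let all other values of $B^1$ and $B^2$ be $n$. On the event $2\sum_{\partial\Lambda}|J_e|<n$, set $B^1=B^2=0$ instead. Then (1) holds.

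That event has probability exponentially small in $n$, since $|\partial\Lambda|=2n$. So does the event $\max_\eta|H_J(\eta)|>n/3$, whose probability is at most $2^{2^d+1}e^{-n/18}$. We have $|X(J)|\le2\sqrt n\,|J|$ and $|g(S)|\le|J|$, so by Cauchy–Schwarz these events contribute $o(1)$ to the moments below. Outside them, $\sigma^2=\eta^\emptyset$ and $\sigma^1$ belongs to one of the two families.

*The variance.* The ground state $\sigma^1$ uses the family $K$ that minimizes $M_k+k$, and $X(J)=2\sqrt n\,M_K$. By (5), $K=\mathbf 1_{\xi>0}$ with probability tending to one, and
$$\frac{X(J)}{2\sqrt n}+m=\min(\theta_0\xi,\theta_1\xi)-\mathbf 1_{\xi>0}+o(1)\quad\text{in }L^2 .$$
The limit is within $2^{-10}$ in $L^2$ of $\xi-\mathbf 1_{\xi>0}$, which has variance $\frac54-\sqrt{2/\pi}<0.46$. Hence $\operatorname{Var}X(J)<2n$ for large $m$.

*The overlaps.* Outside the exceptional events, $\sigma^2$ is identically $+1$, and $\sigma^1$ equals $-1$ on all but at most a fraction $2^{-10}$ of the edges. The same holds with $J(s)$ in place of $J$. So, uniformly in $s$, the expression in braces in $R$ is at least
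$$2(1-2^{-10})-2^{-7/2}-o(1)>1.9 .$$
Thus $R(1)>3.8(1-e^{-1})n>2n$. ∎

## 4. A bound for the energy without the boundary term

Assume (I), and assume that the $B^i$ are finite, as they are for metastates. Following [1], let $\partial\mathcal D^i_e$ be the boundary of the critical droplet of $e$. It is the set of edges on which the minimizers of $H_J+B^i$ under the two constraints $\eta_e=+1$ and $\eta_e=-1$ differ. Put
$$p=\frac1n\sum_e\mathbb P\big(\sigma^1_e(J)\ne\sigma^2_e(J)\big),\qquad D=\frac1n\sum_e\mathbb E\max_{i=1,2}|\partial\mathcal D_e^i|\ \in[1,n].$$

**Proposition 3.** $\operatorname{Var}X(J)\ge np^4/(32D)$.

*Proof.* We integrate by parts against a test function that vanishes at the jumps of $X$. Define a signed version of the flexibility used in [1]:
$$f_e^i(x)=\tfrac12\Big(\min_{\eta_e=-1}(H_x+B^i)-\min_{\eta_e=+1}(H_x+B^i)\Big).$$
This function is Lipschitz and piecewise affine. Almost everywhere, $\sigma^i_e=\operatorname{sgn}f^i_e$ and $|\nabla f^i_e|^2=|\partial\mathcal D^i_e|$. Moreover $f^i_e=x_e-c_e^i$, where $c^i_e$ does not depend on $x_e$. The Gaussian density is below $1/2$, so $\mathbb P(|f_e^i(J)|\le\delta)\le\delta$.

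Take $\delta=p/4$, write $a^+=\max(a,0)$, and set
$$v_e=\min(f^1_e,-f^2_e,\delta)^+-\min(-f^1_e,f^2_e,\delta)^+,\qquad T=\sum_e(x_ev_e-\partial_ev_e).$$
Inside expectations, all functions are evaluated at $J$.

For a bounded Lipschitz vector field $v$, Gaussian integration by parts gives $\mathbb ET=0$ and the standard identity [6, Proposition 1.3.1]
$$\mathbb ET^2=\mathbb E|v|^2+\sum_{e,e'}\mathbb E[\partial_ev_{e'}\,\partial_{e'}v_e].$$
We apply these conditionally on $B$. By Cauchy–Schwarz, the last sum is at most $\sum_e\mathbb E|\nabla v_e|^2\le nD$. Hence $\mathbb ET^2\le n\delta^2+nD\le2nD$.

Now fix $B$ and generic values of all coordinates except $x_e$. The function $v_e$ vanishes outside the open interval between $c^1_e$ and $c^2_e$. On that interval both ground states are constant, because the constrained minimizers do not depend on $x_e$. So $X$ is affine there, with slope $-u_e$. Integrating by parts on the interval gives
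$$\mathbb E[XT]=-\sum_e\mathbb E[u_ev_e]=-2\sum_e\mathbb E|v_e| .$$

We have $|v_e|=\delta$ whenever $u_e\neq0$ and both $|f^i_e|>\delta$. Therefore
$$|\mathbb E[XT]|\ge2n\delta(p-2\delta)=np^2/4 .$$
The claim follows from $(\mathbb E[XT])^2\le\operatorname{Var}X\cdot\mathbb ET^2$. ∎

Suppose that incongruent states occur with positive probability. Fatou's lemma then keeps $p$ bounded away from zero for large boxes, and Proposition 3 gives two applications of [1] for the printed quantity $X$.

- Since $D\le n$, the variance of $X(J)$ is bounded away from zero for large boxes. This is [1, Corollary 1.7].
- If $D=O(|\Lambda|^\gamma)$, then $\operatorname{Var}X(J)\ge c|\Lambda|^{1-\gamma}$. From a uniform bound $C|\Lambda|^\gamma$ on droplet boundaries, [1, Corollary 1.4 and Theorem 1.5] state the bound $c|\Lambda|^{1-\alpha}$ for $\alpha>2\gamma$.
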